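\documentclass[10pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Tb}{\overline{\mathcal{T}}_2}
\newcommand{\ud}{\mathrm{d}}

\title[A short proof of the barycentric Benamou-Brenier theorem]{A short proof of the Benamou-Brenier theorem for quadratic barycentric transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the theorem of Gozlan, Le Gouic and Samson on the dynamic formulation, the geodesics and the Markov optimizers of quadratic barycentric transport from the variational inequality of a Hilbert space projection.
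\end{abstract}
\maketitle

\section{Introduction}
Let $\mu$ and $\nu$ belong to the set $\mathcal{P}_2(\R^d)$ of probability measures on Euclidean space $(\R^d,\|\cdot\|)$ having a finite second moment. Their quadratic barycentric transport cost is
\[
\Tb(\nu|\mu):=\inf_{X\sim\mu,\,Y\sim\nu}\E\big\|\E[Y-X|X]\big\|^2 .
\]
It originates in the work \cite{GRST17} on weak transport costs. Gozlan and Juillet \cite{GJ20} showed that it equals $W_2^2(\mu,\bar\mu)$, where $W_2$ is the quadratic Wasserstein distance and the \emph{backward projection} $\bar\mu$ is the measure closest to $\mu$ among those below $\nu$ in the convex order. They also showed that $\bar\mu=\nabla\varphi_\#\mu$ for a convex function $\varphi$ of class $C^1$. See also \cite{ACJ20,BBP19}.

Our purpose is to give a simpler proof of the main result of Gozlan, Le Gouic and Samson \cite[Theorem 9]{GLS}, restated as Theorem \ref{thm:main} below. This analogue of the Benamou-Brenier formula \cite{BB00} identifies $\Tb(\nu|\mu)$ with the least energy $\E\int_0^1\|v_t\|^2\,\ud t$ of a process $\ud X_t=v_t\,\ud t+\ud M_t$ going from $\mu$ to $\nu$, where $M$ is a martingale. The minimum is reached by
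\begin{equation}\label{eq:X-intro}
X_t=(1-t)U+M_t,\qquad U=X_0-\nabla\varphi(X_0),
\end{equation}
whenever $M_0=\nabla\varphi(X_0)$ and $M_1\sim\nu$. The marginals of this process form a geodesic, and $X$ inherits the Markov property from $M$. Finally, $M$ can be chosen continuous and Markov.

The proof in \cite{GLS} imports two substantial results: the structure theorem of \cite{GJ20}, and the existence and Markov property of the stretched Brownian motion of Backhoff-Veraguas, Beiglb\"ock, Huesmann and K\"allblad \cite{BBHK}. Its central point is that $U$ can be recovered from $X_t$ when $t<1$. This is deduced there from a convex paving built on a dual optimizer. A shorter argument, sketched in \cite[Remark 10]{GLS}, starts from the geodesic identity and examines an equality case in Jensen's inequality. Guo, Nilsson and Wiesel \cite[Theorem 1]{GNW} later gave another proof of the energy formula, by a time change and martingale representation. They do not treat the geodesic and Markov assertions.

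The proof below imports neither of those two results. Projecting the identity map onto a closed convex subset of $L^2(\mu)$ produces $\nabla\varphi$, together with the inequality
\begin{equation}\label{eq:key-intro}
\E[U\cdot(M_t-Z)]\geq0\qquad\text{whenever the law of $Z$ is below $\nu$ in the convex order.}
\end{equation}
For $Z=\E[M_t|X_t]$, it reads
\[
-(1-t)\,\E\big\|U-\E[U|X_t]\big\|^2\geq 0,
\]
so $U$ is a function of $X_t$. This line replaces duality and the paving. It is closest in spirit to \cite[Remark 10]{GLS}, but it does not presuppose the geodesic identity, which follows from a second choice of $Z$. A conditional expectation also gives the Markov property of stretched Brownian motion, once uniqueness has been obtained from the rotation invariance of the Gaussian law. Besides basic Hilbert space and martingale theory, we use only three textbook facts, stated at the start of the next section.

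Section \ref{sec:projection} constructs the backward projection. Section \ref{sec:martingale} constructs a continuous Markov martingale between two measures in convex order. Section \ref{sec:BB} states and proves the theorem.

\medskip
\textbf{Note.} The results reproved here are due to the authors cited above, and some of the ideas are borrowed too. The backward projection is treated as a Hilbert space projection by Kim, Kim and Natale \cite{KKN}, over an absolutely continuous reference measure, and by Bourne, Gallou\"et, M\'erigot and Natale \cite[Section 4]{BGMN} for discrete $\mu$. The link between optimal transport and linear functionals on sets of random vectors dominated in the convex order appears in Ekeland and Schachermayer \cite{ES14}. Selecting a Markov martingale by maximizing its covariance with Brownian motion is the idea of \cite{BBHK}. Steps 1 and 4 in Section \ref{sec:BB} are essentially those of \cite{GLS}. What we have not found elsewhere is the use of \eqref{eq:key-intro} in Steps 2 and 3, and the arguments for uniqueness and the Markov property in Section \ref{sec:martingale}.

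\section{Convex order and backward projection}\label{sec:projection}
Throughout, $\mu,\nu\in\mathcal{P}_2(\R^d)$ are fixed. For square integrable random vectors we write $\langle A,A'\rangle=\E[A\cdot A']$ and $\|A\|_2=\langle A,A\rangle^{1/2}$. Given $A$, any coupling of its law with another measure can be realized as $(A,A')$ on an extension of the probability space, by drawing $A'$ from its conditional law given $A$.

\subsection*{Convex order.}
For an integrable random vector $Z$, we write $Z\leq_c\nu$, or $\mathrm{Law}(Z)\leq_c\nu$, if $\E h(Z)\leq\int h\,\ud\nu$ for every convex $h:\R^d\to\R$. This condition implies $\|Z\|_2^2\leq\int\|y\|^2\,\ud\nu(y)$. By Jensen's inequality, it is preserved by convex combinations and by conditional expectations. It is also preserved by $L^2$ limits: subtract an affine minorant from $h$ and apply Fatou's lemma along an a.s.\ convergent subsequence.

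\subsection*{Three classical facts.}
Below, $f:\R^d\to\R\cup\{+\infty\}$ stands for a proper lower semicontinuous convex function.
\begin{itemize}
\item \emph{Strassen's theorem} \cite[Theorem 8]{Strassen}. If $\eta\leq_c\nu$, there is a probability kernel $q$ such that $\int q_z\,\ud\eta(z)=\nu$ and $q_z$ has mean $z$ for $\eta$-almost every $z$.
\item \emph{The Knott-Smith criterion} \cite[Theorem 2.12 (i)]{Villani}. A square integrable pair $(A,A')$ is $W_2$-optimal, that is, it maximizes $\langle A,A'\rangle$ among the couplings of its marginals, if and only if $A'\in\partial f(A)$ a.s.\ for some $f$.
\item \emph{Moreau's theorem} \cite[Theorem 31.5]{Rockafellar}. The Legendre transform $\varphi=(f+\frac12\|\cdot\|^2)^*$ is convex and $C^1$ on $\R^d$, and $x-z\in\partial f(z)$ if and only if $z=\nabla\varphi(x)$.
\end{itemize}

\subsection*{Backward projection.}
The set
\[
K=\{S\in L^2(\mu;\R^d): S_\#\mu\leq_c\nu\}
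\]
is closed and convex, and it contains the constant map equal to the mean of $\nu$. Let $T$ be the point of $K$ nearest to the identity map, and put $\bar\mu=T_\#\mu$. The first item of the next lemma drives the whole proof. The other two recover the results of \cite{GJ20} that enter the statement of the theorem.

\begin{lemma}\label{lem:projection}\
\begin{enumerate}
\item If $X\sim\mu$ and $Z\leq_c\nu$ are defined on a common probability space, then
\begin{equation}\label{eq:VI}
\langle X-T(X),\,T(X)-Z\rangle\geq0 .
\end{equation}
\item The measure $\bar\mu$ is the unique minimizer of $W_2(\mu,\eta)$ over $\eta\leq_c\nu$.
\item There is a $C^1$ convex function $\varphi$ such that $\nabla\varphi_\#\mu=\bar\mu$. Every such function satisfies $\nabla\varphi=T$ $\mu$-a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ We have $\E[Z|X]=S(X)$ with $S\in K$. The left-hand side of \eqref{eq:VI} equals $\int(\mathrm{id}-T)\cdot(T-S)\,\ud\mu$, which is nonnegative because $T$ is the projection of $\mathrm{id}$ onto $K$.

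$(ii)$ Expanding the square and using \eqref{eq:VI},
\[
\|X-Z\|_2^2\geq\|X-T(X)\|_2^2+\|T(X)-Z\|_2^2 .
\]
So, among all pairs with $X\sim\mu$ and $Z\leq_c\nu$, the distance $\|X-Z\|_2$ is minimal exactly when $Z=T(X)$. This proves $(ii)$, and shows that $(X,T(X))$ is the only optimal coupling of $\mu$ and $\bar\mu$.

$(iii)$ Set $U=X-T(X)$. By \eqref{eq:VI}, $\langle U,Z\rangle\leq\langle U,T(X)\rangle$ for every $Z\sim\bar\mu$ defined on an extension of the space. Hence $(T(X),U)$ is $W_2$-optimal, and the Knott-Smith criterion gives $X-T(X)\in\partial f(T(X))$ a.s.\ for some $f$. By Moreau's theorem, $T(X)=\nabla\varphi(X)$ with $\varphi$ convex and $C^1$. Conversely, for any $\varphi$ as in the statement, $(X,\nabla\varphi(X))$ is an optimal coupling of $\mu$ and $\bar\mu$ by the same criterion, so $\nabla\varphi(X)=T(X)$ a.s.
\end{proof}

\section{Martingale couplings and the Markov property}\label{sec:martingale}
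We work in the setting of \cite{GLS}: a probability space with a filtration $\F=(\F_t)_{t\in[0,1]}$, carrying an $\F_0$-measurable random vector of law $\mu$ and a standard $d$-dimensional $\F$-Brownian motion $B$. As in the proof given there, the Markov property refers to $\F$. Thus an adapted process $M$ is Markov if, for $t<u$, the conditional law of $M_u$ given $\F_t$ is a.s.\ a function of $M_t$. We denote by $\gamma$ the standard Gaussian measure on $\R^d$.

\begin{proposition}\label{prop:martingale}
Let $\xi$ be an $\F_0$-measurable random vector with law $\alpha\leq_c\nu$. There is a Markov $\F$-martingale $M$ with a.s.\ continuous paths such that $M_0=\xi$ and $M_1\sim\nu$.
\end{proposition}

This is a result of \cite{BBHK}. The proof there uses a Koml\'os type compactness theorem for kernels, Brenier's theorem and a dynamic programming principle. We replace all three by Lemma \ref{lem:unique} below.

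Call a triple $(\xi,G,Y)$, defined on any probability space, \emph{admissible} if
\[
(\xi,G)\sim\alpha\otimes\gamma,\qquad \E[Y|\xi]=\xi,\qquad Y\leq_c\nu .
\]
Let $m$ be the supremum of $\langle G,Y\rangle$ over admissible triples, which is finite, and call \emph{optimal} those that attain it. Note that $Y$ is not required to have law $\nu$.

\begin{lemma}\label{lem:unique}
There is an optimal triple of the form $(\xi,G,F(\xi,G))$. Moreover, if $(\xi,G,Y)$ and $(\xi,G,Y')$ are both optimal, then $Y=Y'$ a.s.
\end{lemma}

\begin{proof}
Replacing $Y$ by $\E[Y|\xi,G]$ preserves admissibility and the value $\langle G,Y\rangle$, so it suffices to maximize over $Y=F(\xi,G)$. The admissible maps $F$ form a closed bounded convex subset of $L^2(\alpha\otimes\gamma;\R^d)$, which contains $F(z,g)=z$. A maximizer exists by weak compactness.

For uniqueness, take $N\sim\gamma$ independent of $(\xi,G,Y,Y')$ and set
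\[
G_\theta=G\cos\theta+N\sin\theta,\qquad
\widehat Y=\begin{cases}Y&\text{if }N\cdot Y\geq N\cdot Y',\\ Y'&\text{otherwise.}\end{cases}
\]
Then $(\xi,G_\theta)\sim\alpha\otimes\gamma$. By the symmetry of $N$, the conditional law of $\widehat Y$ given $(\xi,G,Y,Y')$ is $\frac12(\delta_Y+\delta_{Y'})$. Hence $(\xi,G_\theta,\widehat Y)$ is admissible and $\langle G,\widehat Y\rangle=m$. Since $\langle N,\widehat Y\rangle=\E\max(N\cdot Y,N\cdot Y')=\frac12\E|N\cdot(Y-Y')|$, we obtain
\[
m\geq\langle G_\theta,\widehat Y\rangle=m\cos\theta+\frac{\sin\theta}{\sqrt{2\pi}}\,\E\|Y-Y'\| .
\]
As $(1-\cos\theta)/\sin\theta\to0$ when $\theta\downarrow0$, this forces $\E\|Y-Y'\|=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:martingale}]
Put $Y=F(\xi,B_1)$, so that $(\xi,B_1,Y)$ is optimal, and
\[
M_t=\E[Y|\F_t]=\int F\big(\xi,B_t+\sqrt{1-t}\,g\big)\,\ud\gamma(g).
\]
Then $M_0=\E[Y|\xi]=\xi$. The integral is continuous in $t$ if $F$ is replaced by a bounded continuous map. Such maps are dense in $L^2(\alpha\otimes\gamma;\R^d)$, so Doob's maximal inequality provides a continuous version of $M$.

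Let $q$ be a Strassen kernel from the law of $Y$ to $\nu$. On an extension of the space, draw $Y'$ with conditional law $q_Y$ given $(\xi,B_1)$. Then $Y'\sim\nu$ and $\E[Y'|\xi,B_1]=Y$, so $(\xi,B_1,Y')$ is optimal. Lemma \ref{lem:unique} gives $M_1=Y=Y'\sim\nu$.

Now fix $t<1$, and set $W=B_1-B_t$ and $Y''=\E[Y|M_t,W]=H(M_t,W)$. As $W$ is independent of $\F_t$,
\[
\E[Y''|\F_t]=\E[Y''|M_t]=\E[Y|M_t]=M_t .
\]
Therefore $\E[Y''|\xi]=\xi$, and $Y-Y''$ is orthogonal to $B_t$. It is also orthogonal to $W$, hence to $B_1$. So $(\xi,B_1,Y'')$ is optimal, and Lemma \ref{lem:unique} gives $Y=H(M_t,B_1-B_t)$. For $u>t$, conditioning on $\F_u$ shows that $M_u$ is a function of $M_t$ and $B_u-B_t$. This increment is independent of $\F_t$, so $M$ is Markov.
\end{proof}

\section{Benamou-Brenier type formula and geodesics}\label{sec:BB}
A progressively measurable process $v$ is an \emph{admissible drift} if there are an $\F_0$-measurable $X_0\sim\mu$ and an $\F$-martingale $M$ such that
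\[
X_t=X_0+\int_0^tv_r\,\ud r+M_t-M_0,\qquad t\in[0,1],
\]
satisfies $X_1\sim\nu$. Following \cite{GLS}, the oriented length of a path in $\mathcal{P}_2(\R^d)$ is
\[
\ell\big((\mu_t)_{t\in[0,1]}\big)=\sup_{0=t_0<\dots<t_n=1}\ \sum_{i=0}^{n-1}\Tb^{1/2}(\mu_{t_{i+1}}|\mu_{t_i}).
\]
Items $(i)$--$(iv)$ below are those of \cite[Theorem 9]{GLS}, except that we do not need to assume that $M$ is continuous. Item $(v)$ is the existence statement that accompanies that theorem.

\begin{theorem}[Gozlan, Le Gouic, Samson]\label{thm:main}
Let $\mu,\nu\in\mathcal{P}_2(\R^d)$.
\begin{enumerate}
\item With $v$ ranging over admissible drifts,
\begin{equation}\label{eq:BB}
\Tb(\nu|\mu)=\inf_v\,\E\int_0^1\|v_t\|^2\,\ud t .
\end{equation}
\item With $(\mu_t)$ ranging over all paths from $\mu$ to $\nu$, or only over the $W_2$-continuous ones,
\begin{equation}\label{eq:length}
\Tb^{1/2}(\nu|\mu)=\inf\ell\big((\mu_t)_{t\in[0,1]}\big).
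\end{equation}
\item Let $X_0\sim\mu$ be $\F_0$-measurable, let $\varphi$ be a $C^1$ convex function with $\nabla\varphi_\#\mu=\mathrm{argmin}_{\eta\leq_c\nu}W_2(\mu,\eta)$, and let $M$ be an $\F$-martingale with $M_0=\nabla\varphi(X_0)$ and $M_1\sim\nu$. Then the process
\begin{equation}\label{eq:X}
X_t=X_0+t(\nabla\varphi(X_0)-X_0)+M_t-\nabla\varphi(X_0),\qquad t\in[0,1],
\end{equation}
attains the infimum in \eqref{eq:BB}. Its marginals $\mu_t=\mathrm{Law}(X_t)$ attain the infimum in \eqref{eq:length}, and
\begin{equation}\label{eq:geodesic}
\Tb^{1/2}(\mu_t|\mu_s)=(t-s)\,\Tb^{1/2}(\nu|\mu),\qquad 0\leq s\leq t\leq1 .
\end{equation}
\item In Item $(iii)$, the process $X$ is Markov whenever $M$ is.
\item There exist $\varphi$ and $M$ as in Item $(iii)$, with $M$ Markov and a.s.\ continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
Item $(v)$ follows from Lemma \ref{lem:projection} and from Proposition \ref{prop:martingale} applied to $\xi=T(X_0)$.

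\smallskip
\emph{Step 1: upper bound.} Let $v$ be any admissible drift of finite energy, and let $X$ be the associated process, with marginals $\mu_t$. Since $M_1-M_0=X_1-X_0-\int_0^1v_r\,\ud r$ is in $L^2$, so is every $X_t$. For $s\leq t$ we have $\E[M_t-M_s|X_s]=0$, so the coupling $(X_s,X_t)$ and Jensen's inequality give
\begin{equation}\label{eq:upper}
\Tb(\mu_t|\mu_s)\leq\Big\|\int_s^tv_r\,\ud r\Big\|_2^2\leq(t-s)\,\E\int_s^t\|v_r\|^2\,\ud r .
\end{equation}

\smallskip
\emph{Step 2: the position determines the drift.} From now on $X$ is given by \eqref{eq:X}. Thus
\[
X_t=(1-t)U+M_t,\qquad v_t=-U,\qquad\text{where } U=X_0-\nabla\varphi(X_0).
\]
By Lemma \ref{lem:projection}, $M_0=\nabla\varphi(X_0)=T(X_0)$. Since $U$ is $\F_0$-measurable, $\langle U,M_t\rangle=\langle U,M_0\rangle$, and \eqref{eq:VI} becomes
\begin{equation}\label{eq:key}
\langle U,M_t-Z\rangle\geq0
\end{equation}
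for every $t\in[0,1]$ and every $Z\leq_c\nu$, possibly defined on an extension of the space. Now $M_t=\E[M_1|\F_t]\leq_c\nu$, so we may take $Z=\E[M_t|X_t]$. Then $M_t-Z=-(1-t)(U-\E[U|X_t])$, and \eqref{eq:key} reads
\[
-(1-t)\,\big\|U-\E[U|X_t]\big\|_2^2\geq0 .
\]
Hence, for each $t<1$, there is a Borel map $w_t$ such that almost surely
\begin{equation}\label{eq:w}
U=w_t(X_t),\qquad M_t=X_t-(1-t)w_t(X_t).
\end{equation}
We set $w_1=0$, so that the second identity also holds at $t=1$.

\smallskip
\emph{Step 3: lower bound.} Let $s<t$, and realize an arbitrary coupling of $\mu_s$ and $\mu_t$ as $(X_s,Y)$. Write $Y=(1-t)U'+Z$ with $U'=w_t(Y)$. By \eqref{eq:w}, $\|U'\|_2\leq\|U\|_2$ and $Z$ has the law of $M_t$, so $Z\leq_c\nu$. Since $U$ is a function of $X_s$, the Cauchy-Schwarz inequality and \eqref{eq:key} yield
\begin{align*}
\|U\|_2\,\big\|\E[X_s-Y|X_s]\big\|_2&\geq\langle U,X_s-Y\rangle\\
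&=(1-s)\|U\|_2^2-(1-t)\langle U,U'\rangle+\langle U,M_s-Z\rangle\ \geq\ (t-s)\|U\|_2^2 .
\end{align*}
Taking the infimum over couplings and comparing with \eqref{eq:upper}, we get
\[
\Tb^{1/2}(\mu_t|\mu_s)=(t-s)\|U\|_2 .
\]
In particular $\Tb(\nu|\mu)=\|U\|_2^2$, which is the energy of $X$. This proves \eqref{eq:geodesic}, and therefore $\ell((\mu_t))=\Tb^{1/2}(\nu|\mu)$.

No admissible drift has smaller energy, by \eqref{eq:upper} with $s=0$ and $t=1$. No path from $\mu$ to $\nu$ has smaller length, as the subdivision $\{0,1\}$ shows. Finally, Item $(v)$ provides a process \eqref{eq:X} with continuous paths, and its marginals are $W_2$-continuous by Doob's inequality and dominated convergence. Items $(i)$, $(ii)$ and $(iii)$ follow.

\smallskip
\emph{Step 4: Markov property.} Suppose that $M$ is Markov. For $t<u$, let $p(M_t,\cdot)$ be the conditional law of $M_u$ given $\F_t$. Since $U$ is $\F_t$-measurable, every bounded Borel function $h$ satisfies
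\[
\E[h(X_u)|\F_t]=\int h\big((1-u)U+y\big)\,p(M_t,\ud y).
\]
By \eqref{eq:w}, the right-hand side is a function of $X_t$. This proves Item $(iv)$.
\end{proof}

\begin{remark}
The same inequality shows that there are no other optimizers. Let $v$ be an admissible drift of finite energy, with associated process $X$, and let $U=X_0-T(X_0)$. Taking $Z=X_1$ in \eqref{eq:VI} gives $\langle U,\int_0^1v_t\,\ud t\rangle=\langle U,X_1-X_0\rangle\leq-\|U\|_2^2$. Expanding the square,
\[
\E\int_0^1\|v_t+U\|^2\,\ud t\leq\E\int_0^1\|v_t\|^2\,\ud t-\Tb(\nu|\mu).
\]
So every process attaining the infimum in \eqref{eq:BB} has the form \eqref{eq:X}.
\end{remark}

\end{document}
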